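\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{smpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pat}{\mathbf{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\MPer}{\mathtt{MPer}}

\begin{document}

\title{Pattern Hopf algebras and largest factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penaguiao showed that the pattern Hopf algebra of marked permutations is free
commutative, and that so is the one of any connected commutative presheaf.
We give one short and elementary proof of both results.
It attaches to each object its largest factorization into irreducibles, and it
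needs neither a unique factorization theorem nor the coproduct.
It therefore gives explicit free generators for every connected associative
presheaf and every order on the irreducibles.

For marked permutations, we identify these generators with the stable Lyndon
marked permutations, and we determine exactly for which orders the latter are
free generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to study a graph or a permutation is to count its small
substructures.
These counts satisfy polynomial identities, and one would like to select some
of them that are algebraically independent and determine all the others.
Whitney \cite{whitney} did this for graphs, and Vargas \cite{vargas} for
permutations.
Related results on orbit algebras of permutation groups are due to Cameron
\cite{cameron} and Gilbey \cite{gilbey}.

In \cite{pen}, Penaguiao attached a \emph{pattern Hopf algebra} to every
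connected associative presheaf, and proved that it is free commutative (below,
simply \emph{free}) for commutative presheaves and for marked permutations.
The second case is the hard one.
Its proof passes through a description of all the factorizations of a marked
permutation.
Freeness in general is stated as \cite[Conjecture 2.15]{pen}, and again in
\cite{pv}.

The mere existence of free generators can also be drawn from the structure
theory of commutative Hopf algebras in characteristic zero; see
\cite[Section 1.7]{gr} for Leray's theorem, and \cite[Remark 3.32]{dv} for this
approach to a related algebra.
That route rests on a structure theorem, and it does not say which pattern
functions are free generators.

In this paper we find such pattern functions directly, for all connected
associative presheaves at once.
The only theorem that we use without proof is the factorization of a word into
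Lyndon words.
We now state the results.
Numbered references to \cite{pen} are to its arXiv version.

\subsection{Pattern algebras and their Lyndon elements}

A \emph{presheaf} $h$ is a contravariant functor from finite sets with
injections to finite sets.
Thus an object $x\in h[I]$ can be relabeled, and has a restriction $x|_J$ to
each $J\subseteq I$.
The presheaf is \emph{associative} if it has an associative product
$\ast\colon h[I]\times h[J]\to h[I\sqcup J]$, with a unit $1\in h[\emptyset]$,
that commutes with relabelings and restrictions.
It is \emph{connected} if $h[\emptyset]=\{1\}$.
All presheaves below are connected and associative.

The isomorphism classes of objects form a monoid $\G(h)$.
For $a\in\G(h)$ and $x\in h[I]$, put
\[
\pat_a(x)=\bigl|\{J\subseteq I : x|_J \text{ has class } a\}\bigr|\, .
\]
Over a fixed field of characteristic zero, these \emph{pattern functions} span
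the \emph{pattern algebra} $\A(h)$, whose product is pointwise.

An element $a\neq 1$ of $\G(h)$ is \emph{irreducible} if it is not a product of
two elements other than $1$.
Let $\Omega$ be the set of irreducibles, with an arbitrary total order.
A \emph{factorization} of $a$ is a word on $\Omega$ whose letters have product
$a$.

\begin{defin}[Largest factorization]
Among the longest factorizations of $a\in\G(h)$, let $w(a)$ be the
lexicographically largest.
We say that $a$ is \emph{Lyndon} if $w(a)$ is a Lyndon word.
\end{defin}

\begin{thm}[Free generators of pattern algebras]\label{thm:main}
For every connected associative presheaf $h$ and every total order on $\Omega$,
the algebra $\A(h)$ is freely generated by $\{\pat_a : a \text{ is Lyndon}\}$.
\end{thm}

The proof is given in Section~\ref{sec:free}.

\subsection{Commutative presheaves}

If $\ast$ is commutative, every rearrangement of $w(a)$ is a factorization of
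$a$, so the letters of $w(a)$ weakly decrease.
Such a word is Lyndon exactly when it has one letter.
Hence Theorem~\ref{thm:main} contains \cite[Theorems 1.7 and 4.8]{pen}.

\begin{cor}[The commutative case]
If $\ast$ is commutative, then $\A(h)$ is freely generated by
$\{\pat_a : a\in\Omega\}$.
\end{cor}

\subsection{Marked permutations}\label{sec:intromper}

A \emph{marked permutation} on $I$ is a pair of total orders, one horizontal
and one vertical, on $I\sqcup\{*\}$.
Restrictions always keep the \emph{mark} $*$.
The \emph{inflation} $x\star y$ is obtained by substituting, in each order of
$x$, the corresponding order of $y$ for the mark.
This defines a connected associative presheaf $\MPer$.
In one-line notation the mark carries a bar, so the unit is $\bar 1$.

A marked permutation other than $\bar1$ has \emph{type} NE if all its unmarked
points lie north-east of the mark.
Types SW, NW and SE are defined likewise, and other marked permutations have no
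type.
In terms of direct and skew sums, the four types consist of the elements
$\bar1\oplus\pi$, $\pi\oplus\bar1$, $\pi\ominus\bar1$ and $\bar1\ominus\pi$,
respectively, with $\pi$ a nonempty permutation.

\begin{defin}[Stable Lyndon marked permutations]\label{def:stable}
A pair $(\xi,\eta)$ of irreducibles is \emph{forbidden} if its types are
$(\mathrm{NE},\mathrm{SW})$ or $(\mathrm{NW},\mathrm{SE})$.
A word is \emph{stable} if no two consecutive letters form a forbidden pair.
A marked permutation is \emph{stable Lyndon} if it has a factorization that is
both stable and Lyndon.
\end{defin}

These are \cite[Definitions 5.10 and 5.19]{pen}.
There the permutations $\pi$ are also required to be indecomposable for the
relevant sum.
This is automatic for irreducibles, because
$\bar1\oplus\pi_1\oplus\pi_2=(\bar1\oplus\pi_2)\star(\bar1\oplus\pi_1)$, and
similarly for the other types.

Call the order on $\Omega$ \emph{admissible} if $\xi<\eta$ for every forbidden
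pair $(\xi,\eta)$.
For example, any order that first compares the number of points below the mark
is admissible.

\begin{thm}[Free generators of $\A(\MPer)$]\label{thm:mper}
The algebra $\A(\MPer)$ is free.
The pattern functions of the stable Lyndon marked permutations generate it
freely if and only if the order on $\Omega$ is admissible.
\end{thm}

This is the main result of \cite[Theorems 1.8 and 5.1]{pen}, with one necessary
correction.
That paper fixes a particular order $\leq_{per}$, asserts in its Remark 5.16
that this order is admissible, and relies on that assertion.
As literally defined, $\leq_{per}$ is not admissible; see
Example~\ref{ex:order}.
One can either change the order and use Theorem~\ref{thm:mper}, or keep
$\leq_{per}$ and use the generators of Theorem~\ref{thm:main}.

\section{Notation and preliminaries}

\subsection{Presheaves and pattern functions}

For $x\in h[I]$ we write $\X(x)=I$ and $|x|=|I|$.
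We abbreviate $x|_{J\cap I}$ to $x|_J$, and write $w(x)$ for the largest
factorization of the class of $x$.
The compatibility of products and restrictions reads
\begin{equation}\label{eq:nat}
(x_1\ast\dots\ast x_n)|_J=x_1|_J\ast\dots\ast x_n|_J\, .
\end{equation}
By connectedness, the restriction of this product to $\X(x_j)$ is $x_j$.

Size is additive, only $1$ has size zero, and there are finitely many classes
of each size.
So each $a\in\G(h)$ has a finite, nonempty set of factorizations, and $w(a)$ is
well defined.
The word $w(a)$ determines $a$, and is empty only for $a=1$.
By relabeling, any factorization of the class of an object $x$ can be realized
as $x=x_1\ast\dots\ast x_n$, where the $x_j$ represent its letters.

The pattern functions are linearly independent, since $\pat_a(a)=1$ and
$\pat_a(b)=0$ when $b\neq a$ and $|b|\leq|a|$.
Given a representative $x$ of $c\in\G(h)$, let $\binom{c}{a_1,\dots,a_k}$ count
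the tuples of sets $(I_1,\dots,I_k)$ with union $\X(x)$ such that each
$x|_{I_i}$ has class $a_i$.
Sorting tuples of occurrences according to their union gives
\begin{equation}\label{eq:prod}
\pat_{a_1}\cdots\pat_{a_k}=\sum_{c\in\G(h)}\binom{c}{a_1,\dots,a_k}\pat_c\, .
\end{equation}
We call $c$ a \emph{quasi-shuffle} of $a_1,\dots,a_k$ if its coefficient is
positive.
The product $a_1\cdots a_k$ is a quasi-shuffle by \eqref{eq:nat}, and no
quasi-shuffle has larger size.

\subsection{Preliminaries on words}

We write $\leq$ for the lexicographic order, in which a word is larger than its
proper prefixes.
We write $u\preceq v$ if $u$ is shorter than $v$, or if they have the same
length and $u\leq v$.
Thus $w(a)$ is the $\preceq$-largest factorization of $a$.
Note that $u\prec v$ implies $sut\prec svt$ for all words $s,t$.

A word is a \emph{shuffle} of $u_1,\dots,u_k$ if its positions can be colored
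with $1,\dots,k$ so that the letters of color $i$ spell $u_i$.
A \emph{Lyndon word} is a nonempty word that is lexicographically smaller than
each of its proper nonempty suffixes.

\begin{thm}[Lyndon factorization, {\cite{cfl}; see \cite[Theorem 5.1.5]{lothaire}}]
\label{thm:cfl}
Every word on a totally ordered alphabet can be written in exactly one way as
$l_1\cdots l_k$, with $k\geq0$ and Lyndon words $l_1\geq\dots\geq l_k$.
\end{thm}

\subsection{Strategy, and relation to earlier proofs}

As in \cite{radford,vargas,pen}, we show that the monomials in the generators
are triangular with respect to a known basis.
This requires a bijection between monomials and elements of $\G(h)$, and a bound
on the terms of \eqref{eq:prod}.

In \cite{pen} the bijection comes first, from a presentation of the monoid
$\G(\MPer)$ and two unique factorization theorems.
The bound is then proved by following factorizations through the stabilization
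procedure.
We proceed in the opposite direction.
The bound needs only the maximality of $w$, and \emph{the bijection follows by
applying the bound to the product itself}.
So the relations of $\G(h)$ never have to be found.

Extremal words are a familiar normal form.
They are combined with Lyndon words by Lalonde \cite{lalonde} for partially
commutative monoids, and by Lalonde and Ram \cite{lr} for enveloping algebras;
the observation that a factor of an extremal word is extremal is taken from
that theory.
The idea of restricting a factorization to the sets of a cover and then
increasing the resulting subwords comes from
\cite[Lemmas 5.25 and 5.26]{pen}.
Lemma~\ref{lm:array} is a version of it that assumes nothing about uniqueness.

\section{Freeness of connected presheaves}\label{sec:free}

\subsection{Proof of freeness}

We state two lemmas, deduce Theorem~\ref{thm:main}, and then prove the lemmas.

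\begin{lm}[From quasi-shuffles to shuffles]\label{lm:array}
If $c$ is a quasi-shuffle of $a_1,\dots,a_k\in\G(h)$, then $w(c)\preceq s$ for
some shuffle $s$ of $w(a_1),\dots,w(a_k)$.
\end{lm}

\begin{lm}[The largest shuffle, \cite{radford}]\label{lm:radford}
If $l_1\geq\dots\geq l_k$ are Lyndon words, then their largest shuffle is
$l_1\cdots l_k$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The monomials in the proposed generators are indexed by the sequences
$(a_1,\dots,a_k)$ of Lyndon elements with $k\geq0$ and
$w(a_1)\geq\dots\geq w(a_k)$.
Take such a sequence, and put $a=a_1\cdots a_k$.
Every quasi-shuffle $c$ of $a_1,\dots,a_k$ satisfies
\begin{equation}\label{eq:key}
w(c)\ \preceq\ w(a_1)\cdots w(a_k)\ \preceq\ w(a)\, .
\end{equation}
The first inequality follows from the two lemmas.
The second holds because the middle word is a factorization of $a$.

Taking $c=a$ in \eqref{eq:key} gives $w(a)=w(a_1)\cdots w(a_k)$.
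By Theorem~\ref{thm:cfl}, the element $a$ therefore determines the sequence.

Conversely, let $a\in\G(h)$ be arbitrary.
Write $w(a)=l_1\cdots l_k$ as in Theorem~\ref{thm:cfl}, and let $a_i$ be the
product of the letters of $l_i$.
Then $w(a_i)=l_i$, for otherwise replacing $l_i$ by $w(a_i)$ would give a
$\preceq$-larger factorization of $a$.
So every $a$ comes from exactly one sequence.

Let $q_a=\pat_{a_1}\cdots\pat_{a_k}$ be the corresponding monomial.
By \eqref{eq:prod} and \eqref{eq:key}, it is a positive integer multiple of
$\pat_a$ plus a linear combination of the $\pat_c$ with $|c|\leq|a|$ and
$w(c)\prec w(a)$.
For each $N$, the finite families $(q_a)_{|a|\leq N}$ and
$(\pat_a)_{|a|\leq N}$ are thus related by an invertible triangular matrix.
Hence the monomials form a basis of $\A(h)$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lm:array} and \ref{lm:radford}}

\begin{proof}[Proof of Lemma~\ref{lm:array}]
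Realize $w(c)$ as $x=x_1\ast\dots\ast x_n$, and choose $I_1,\dots,I_k$ with
union $\X(x)$ such that $x|_{I_i}$ has class $a_i$.
Consider the array of words
\[
\begin{matrix}
w(x_1|_{I_1})&\cdots&w(x_n|_{I_1})\\
\vdots&&\vdots\\
w(x_1|_{I_k})&\cdots&w(x_n|_{I_k})
\end{matrix}
\]
Let $r_i$ be the concatenation of row $i$, and let $t$ be the concatenation of
the whole array, read column by column.
Then $t$ is a shuffle of $r_1,\dots,r_k$.

\emph{Columns.}
Column $j$ contains at least one letter, because the $I_i$ cover $\X(x_j)$.
If it contains exactly one, then only one $I_i$ meets $\X(x_j)$.
This $I_i$ then contains $\X(x_j)$, and the letter is the class of $x_j$.
So $t$ is either longer than $w(c)$ or equal to it.
In both cases $w(c)\preceq t$.

\emph{Rows.}
By \eqref{eq:nat}, $r_i$ is a factorization of $a_i$, so $r_i\preceq w(a_i)$.
If some $r_i$ is shorter than $w(a_i)$, then $t$ is shorter than every shuffle
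of $w(a_1),\dots,w(a_k)$, and we are done.
Otherwise, overwrite each $r_i$ by $w(a_i)$ in the positions that it occupies
in $t$.
This gives a shuffle $s$ of $w(a_1),\dots,w(a_k)$.
The first letter of $t$ that changes, if any, is the first that changes in some
$r_i$, so it increases.
Hence $t\preceq s$.
\end{proof}

Lemma~\ref{lm:radford} is classical, and is quoted without proof in \cite{pen}.
For completeness we prove it, using the well known comparison of words by their
infinite powers; see for instance \cite{drr}.

\begin{proof}[Proof of Lemma~\ref{lm:radford}]
Regard the finitely many letters involved, in their order, as digits in a base
$B\geq2$.
If a word $u$ of length $d\geq1$ represents the integer $[u]$, put
$\rho(u)=[u]/(B^d-1)$.
Expanding $[uv]$ and $[vu]$ shows that $uv\geq vu$ if and only if
$\rho(u)\geq\rho(v)$.

Color the largest shuffle, and cut it into maximal blocks of one color.
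Swapping two adjacent blocks gives another shuffle, so $\rho$ weakly decreases
along the blocks.
If some $l_i$ were cut into blocks $b_1,\dots,b_m$ with $m\geq2$, then moving
$b_1$ to the right, one block at a time, would give
$l_i\geq b_2\cdots b_mb_1>b_2\cdots b_m$.
This is impossible for a Lyndon word.
So the blocks are the words $l_i$, in some order.

Finally, Lyndon words $u<v$ satisfy $uv<v<vu$.
Here $uv<v$ is clear unless $v=uv'$, and then it follows from $v<v'$.
So no block is immediately followed by a larger one, and the largest shuffle is
$l_1\cdots l_k$.
\end{proof}

\section{Free generators for marked permutations}

Theorem~\ref{thm:main} already shows that $\A(\MPer)$ is free.
It remains to compare its generators with those of
Definition~\ref{def:stable}.

\subsection{Stable factorizations}

Call NE and SW \emph{opposite} types, and likewise NW and SE.

\begin{lm}[Commutation lemma]\label{lm:comm}
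Marked permutations $x,y$ on disjoint nonempty sets satisfy
$x\star y=y\star x$ if and only if they have opposite types.
\end{lm}

\begin{proof}
If the types are opposite, both products place $x$ and $y$ in their two
quadrants around a common mark, so they agree.
Conversely, if the products agree, then $\X(x)\cup\{*\}$ and $\X(y)\cup\{*\}$
are intervals in both orders of this product.
They share only the mark, so in each order $\X(x)$ and $\X(y)$ lie on opposite
sides of it.
\end{proof}

\begin{prop}[Stable means largest]\label{prop:stable}
If the order is admissible, then $w(a)$ is the only stable factorization of
$a\in\G(\MPer)$.
\end{prop}

\begin{proof}
Swapping two consecutive letters that form a forbidden pair preserves the
product and increases the word.
So $w(a)$ is stable.

Now realize two stable factorizations of $a$ on the same object, as
\[
x_1\star\dots\star x_m=y_1\star\dots\star y_n\, .
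\]
We begin as in \cite[Theorem 4.3]{pen}.
Restrict both sides to $\X(x_i)$.
By \eqref{eq:nat} and the irreducibility of $x_i$, this set lies in a single
$\X(y_j)$.
The same holds with the two lists exchanged, so they define the same set
partition, and each list is a rearrangement of the other.

Suppose that the lists first differ at position $i$, so that $y_i=x_j$ with
$j>i$.
For $i\leq r<j$, the factor $x_r$ precedes $x_j$ in the first list and follows
it in the second.
Restricting to $\X(x_r)\cup\X(x_j)$ gives $x_r\star x_j=x_j\star x_r$, so $x_r$
and $x_j$ have opposite types by Lemma~\ref{lm:comm}.
In particular, $x_i$ and $y_i$ have opposite types.
Exchanging the two lists at the outset if necessary, we may therefore assume
that $y_i=x_j$ has type SW or SE.
Then the case $r=j-1$ shows that $(x_{j-1},x_j)$ is forbidden, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mper}]
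If the order is admissible, then by Proposition~\ref{prop:stable} the stable
Lyndon marked permutations are exactly the Lyndon elements of $\G(\MPer)$, and
Theorem~\ref{thm:main} applies.

Otherwise, there is a forbidden pair $(\xi,\eta)$ with $\eta<\xi$.
Then $\eta$, $\xi$ and $\eta\star\xi$ are all stable Lyndon.
Since $\eta$ and $\xi$ occupy opposite quadrants, an occurrence of
$\eta\star\xi$ is the same as an occurrence of $\eta$ together with one of
$\xi$.
This gives the relation $\pat_\eta\,\pat_\xi=\pat_{\eta\star\xi}$.
\end{proof}

\begin{rem}[The factorization theorems]
Fix an admissible order.
Repeatedly swapping forbidden pairs leads from any factorization of $a$ to a
stable one, which must be $w(a)$.
So the commutations between letters of opposite types generate all relations in
$\G(\MPer)$.
We thus also recover \cite[Theorem 5.8 and Corollary 5.12]{pen}.
\end{rem}

\subsection{The choice of order}

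\begin{smpl}[An order that is not admissible]\label{ex:order}
The order $\leq_{per}$ of \cite[Definition 5.13]{pen} first compares the
underlying permutations lexicographically.
Hence $1\bar2<_{per}\bar132$, although $(\bar132,\,1\bar2)$ is a forbidden
pair.
For this order $1\bar2$, $\bar132$ and $1\bar243$ are all stable Lyndon, while
\[
\pat_{1\bar2}\;\pat_{\bar132}=\pat_{1\bar243}\, .
\]
This is why the correction in Section~\ref{sec:intromper} is needed.
Theorem~\ref{thm:main}, applied to the same order, does not select $1\bar243$:
its largest factorization is $(\bar132,\,1\bar2)$, which is not a Lyndon word.
\end{smpl}

\end{document}
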